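\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\begin{document}

\title{Following the Movers: Sharp Identification and\\ Efficient Estimation in Mover Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hull (2018) identifies mover average treatment effects by adding difference-in-differences along fixed chains of treatments. This argument needs parallel trends for each origin--destination pair. It can fail under the weaker assumption he states, which pools all leavers of a treatment. I show that under the weaker assumption the effects solve the Poisson equation of the movers' Markov chain. An effect is identified if and only if chains started at the two treatments have the same long-run distribution. I give the corresponding condition under the pairwise assumption, and the semiparametric efficiency bound under each. I then construct an estimator that follows observed movers at random. In balanced designs it is efficient for any number of treatments, in a model that also lets movers trend differently from stayers. With $L$ covariate cells and mixing time $H$, it needs $n\gg H^4$ and $n\ge 8H\log L$, where $n$ is the order of the number of movers per treatment and cell. The order $H\log L$ cannot be improved by any estimator.
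\end{abstract}

\section{Introduction}

Much of what we know about the effects of firms and places comes from people who move between them (Abowd et al., 1999; Finkelstein et al., 2016). Hull (2018) showed that the usual fixed effects regression need not be causal once there are three treatments. His main result, Proposition 3, instead identifies a \emph{mover average treatment effect} (MATE) by summing difference-in-differences along a chain of treatments, under conditional parallel trends and effect homogeneity. The chain condition is offered only as sufficient, and efficiency is studied within one class of estimators. Each link also needs propensity scores for its own origin--destination pair, although in large applications most pairs are empty.

This paper determines exactly when the MATE is identified. The answer depends on a distinction that disappears with two treatments. Hull's stated assumption compares the stayers at a treatment with all of its leavers taken together, whereas his proof compares them with the leavers bound for each destination. Under the stated assumption a fixed chain can give the wrong answer. The effect is recovered by a \emph{random} chain that goes where the movers go, and Proposition 1 gives the necessary and sufficient condition for this to be possible. Propositions 2 and 3 give exact conditions for time-0 effects, for designs without stayers, and for the pairwise assumption.

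Random chains also lead to an estimator that uses no pairwise propensity scores. Proposition 4 derives the efficiency bounds, and Proposition 5 shows that the estimator is efficient in balanced designs when the numbers of treatments and covariate cells grow with the sample. Without covariates, and with bounded mixing time, it covers every number of treatments $J=o(N)$. This is the whole range in which the bound tends to zero. With covariates a logarithmic number of movers per treatment and cell is needed, and Proposition 6 shows that this requirement is sharp up to a constant.

The closest later work is by Kline (2024), who describes the cycle restrictions of the fixed effects model, and Huang et al.\ (2026). The latter write firm effect contrasts as averages of path sums and characterize when they are causal. They also propose estimators that use selected paths, and they reject the equality of path sums in Italian data. Kwon and Pecenco (2026) obtain bounds from sign restrictions on selection. These analyses restrict selection pair by pair. Proposition 1 gives point identification with one trend restriction per origin, and allows path sums to disagree.

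Two of my results adapt familiar ideas. The graph in Proposition 3 is the one behind the connected sets of firm-by-year effect models (Lachowska et al., 2020; Engbom et al., 2022). What I add is its exact role in Hull's potential outcomes model. Proposition 4 applies the methods of Chamberlain (1992) and Chernozhukov et al.\ (2018). See Chen et al.\ (2025) for staggered adoption, and Jochmans and Weidner (2019) for the link between precision and network structure.

The remaining tools come from further afield. Sorkin (2018) uses a Markov chain of worker flows to rank firms. The Poisson equation is standard in policy evaluation (Puterman, 1994), where Cheikhi and Russo (2023) relate the precision of value differences to how quickly trajectories meet. In that literature Fonteneau et al.\ (2010) build trajectories from transitions without reusing them, and Gr\"unew\"alder and Obermayer (2009) Rao--Blackwellize Monte Carlo estimates. My estimator combines these two devices, and its analysis uses the decomposition of Hoeffding (1948). The lower bound uses moment matching, as in Wu and Yang (2016) and, for treatment effects with many covariate cells, Zeng et al.\ (2024).

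Section 2 sets out the assumptions and what they imply for the data. Section 3 treats identification and estimation, and Section 4 concludes. The appendix holds the proofs and an extension to longer panels.

\section{Interpreting Chains of Movers}

There are two periods $t=0,1$ and treatments $0,\dots,J-1$. For each individual we observe covariates $X$, treatments $(J_0,J_1)$ and outcomes $(Y_0,Y_1)$. Let $Y_0^k$ be the time-0 outcome under treatment $k$, and $Y_1^{l\to k}$ the time-1 outcome under $l$ followed by $k$. Write $Y_1^k=Y_1^{J_0\to k}$, so that $Y_t=Y_t^{J_t}$. Let $\Delta Y=Y_1-Y_0$, $M=\mathbf 1[J_0\ne J_1]$, $q(x)=\Pr(M=1\mid X=x)$ and $\bar q=\Pr(M=1)>0$. The \emph{leavers} of $k$ are the movers with $J_0=k$, and its \emph{arrivals} are the movers with $J_1=k$. For a treatment $j\neq0$ the targets are
\begin{equation}
MATE_{jt}=E[\beta^t_j(X)\mid M=1],\qquad \beta^t_k(x)=E[Y_t^k-Y_t^0\mid M=1,X=x].
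\end{equation}
I assume that conditional means given $X$ are finite and that the vectors $\beta^t(X)$ are integrable among movers. ``Almost every $x$'' refers to the distribution of $X$ among movers. Restrictions on groups of probability zero are ignored, and I often suppress $x$.

\subsection{Identifying Assumptions}

Hull's three assumptions are the following.
\begin{description}
\item[Assumption] CPT (\emph{Conditional parallel trends}): For each $k$, the mean of $Y_1^{k\to k}-Y_0^k$ given $X=x$ takes the same value $\tau_k(x)$ among the stayers at $k$, the leavers of $k$, and the arrivals at $k$.
\item[Assumption] CEH (\emph{Conditional effect homogeneity}): For all $k$, $t$ and $c\ne d$, $E[Y_t^k-Y_t^0\mid J_0=c,J_1=d,X]=\beta_k^t(X)$.
\item[Assumption] COI (\emph{Conditional outcome impersistence}): For all $c,d$, $E[Y_1^{c\to d}-Y_1^{d\to d}\mid J_0=c,J_1=d,X]=0$.
\end{description}
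His proofs use a stronger version of the first, which his motivating model satisfies.
\begin{description}
\item[Assumption] CPT$^*$ (\emph{Pairwise parallel trends}): $E[Y_1^{k\to k}-Y_0^k\mid J_0=c,J_1=d,X]=\tau_k(X)$ whenever $k\in\{c,d\}$.
\end{description}
The difference has economic content. Suppose people leave a treatment for reasons unrelated to their trend, but choose a destination knowing that trend. Then leavers as a group are comparable to stayers, while the leavers bound for a given destination are not.

\subsection{Fixed Chains with Multiple Treatments}

Write $p_{cd}(x)=\Pr(J_0=c,J_1=d\mid X=x)$ and $\bar y_{cd}(x)=E[\Delta Y\mid J_0=c,J_1=d,X=x]$. Hull's Proposition 3 assigns to a link from $c$ to $d$ the contrast $\bar y_{cd}-\bar y_{cc}$, or $\bar y_{dd}-\bar y_{dc}$, and adds the links of a chain from $0$ to $j$.

Under CPT this sum need not be the MATE. Take $J=3$, no covariates, and all $p_{cd}=1/9$. Let treatment have no effect on anyone. Let $\Delta Y$ equal $1$ if $J_1=J_0+1$ modulo 3, $-1$ if $J_1=J_0-1$ modulo 3, and $0$ for stayers. Stayers, leavers and arrivals all have mean trend zero, so CPT, CEH and COI hold. Yet the chain $(0,1)$ gives $1$ and the chain $(0,2,1)$ gives $-2$. Hull's Proposition 4, which uses $(\bar y_{cd}-\bar y_{dc})/2$, gives the same wrong values. Both propositions should therefore be read with CPT$^*$ in place of CPT.

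The next lemma lists everything the assumptions imply.
\begin{description}
\item[Lemma] 1: Fix the distribution of the data. Integrable functions $\beta^0,\beta^1$ with $\beta^0_0=\beta^1_0=0$ are the effects in some model that generates this distribution and satisfies CPT and CEH if and only if, for almost every $x$, some vector $\tau$ satisfies
\begin{align}
p_{cc}(\bar y_{cc}-\tau_c)&=0\quad\text{for all }c,\label{S}\\
\textstyle\sum_{d\ne c}p_{cd}(\bar y_{cd}-\tau_c-\beta_d^1+\beta_c^1)&=0\quad\text{for all }c.\label{F}
\end{align}
Imposing COI adds
\begin{equation}
\textstyle\sum_{c\ne d}p_{cd}(\bar y_{cd}-\tau_d-\beta_d^0+\beta_c^0)=0\quad\text{for all }d.\label{B}
\end{equation}
Under CPT$^*$ the same holds with each summand required to vanish.

In each case, let $a_0,a_1$ be vectors whose entries sum to zero. Then $E[a_0'\beta^0+a_1'\beta^1\mid M=1]$ is identified if and only if, for almost every $x$, $a_0'h^0+a_1'h^1=0$ for every solution $(\tau,h^0,h^1)$ of the system with $\bar y=0$. Otherwise every real value is consistent with the data.
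\end{description}

\section{Estimating Mover Average Treatment Effects}

\subsection{Identification with and without Stayers}

Call treatment $c$ \emph{active} at $x$ if it has both stayers and leavers there. For active $c$ let
\begin{align*}
P_{cd}(x)&=\Pr(J_1=d\mid J_0=c,M=1,X=x),\\
\delta_c(x)&=E[\Delta Y\mid J_0=c,M=1,X=x]-\bar y_{cc}(x).
\end{align*}
For inactive $c$ let $P_{cc}=1$ and $\delta_c=0$. Thus $P$ is the transition matrix of a chain that follows movers and halts where no comparison is available. Write $\beta=\beta^1$. Eliminating $\tau$ from \eqref{S} and \eqref{F} leaves the Poisson equation
\begin{equation}
(P-I)\beta=\delta.\label{Poisson}
\end{equation}
With $e_k$ the $k$th unit vector, define
\[
\Pi=\lim_{K\to\infty}\frac1K\sum_{k<K}P^k,\qquad \nu=e_0-e_j,\qquad g'=\nu'(I-P+\Pi)^{-1}.
\]
\begin{description}
\item[Proposition] 1: Under CPT and CEH, $MATE_{j1}$ is identified if and only if rows $0$ and $j$ of $\Pi(x)$ are equal for almost every $x$. In that case
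\begin{equation}
MATE_{j1}=E[g(X)'\delta(X)\mid M=1].\label{main}
\end{equation}
Otherwise the data place no restriction on it. The assumptions imply $\Pi\delta=0$ and, apart from integrability, have no other testable implication.
\end{description}

When $P^k$ converges, $g'\delta=\sum_{k\ge0}\nu'P^k\delta$. So one starts a random chain at $0$, adds up the leaver--stayer contrasts at the treatments it visits, and subtracts the same total for a chain started at $j$. Outside a null set of mobility patterns, whether this works can be read from the directed graph of $P$.
\begin{description}
\item[Corollary to Proposition] 1: Fix the set of pairs with $p_{cd}>0$. Suppose there are vertex-disjoint directed paths from $0$ and from $j$, possibly of length zero, that end in different closed classes of $P$. Then $\nu'\Pi\ne0$ for Lebesgue-almost all $(p_{cd})$ with this support. If there are no such paths, $\nu'\Pi=0$ for all of them.
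\end{description}
For instance, suppose treatment $0$ has stayers and sends movers to treatments $1$ and $2$, which have no leavers. Hull's chain condition holds, but under CPT neither effect is identified.

Formula \eqref{main} survives a further weakening of parallel trends.
\begin{description}
\item[Assumption] RPT (\emph{Relative parallel trends}): For each $k$, the mean of $Y_1^{k\to k}-Y_0^k$ given $X=x$ is $\tau_k(x)$ among the stayers at $k$ and $\tau_k(x)+\gamma(x)$ among its leavers.
\end{description}
Suppose every treatment is active and $P$ has one closed class, with stationary distribution $\pi$. Under RPT and CEH, $\delta=(P-I)\beta+\gamma\mathbf 1$. Since $g'\mathbf 1=0$, equation \eqref{main} still holds. The model is now just identified, with $\gamma=\pi'\delta$.

Time-0 effects use COI and the chain that traces movers backward. Let $F_{cd}=\Pr(J_1=d\mid J_0=c,M=1,X)$ and $B_{dc}=\Pr(J_0=c\mid J_1=d,M=1,X)$. Undefined rows are replaced by rows of the identity.
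\begin{description}
\item[Proposition] 2: Under CPT, CEH and COI, $E[a_0'\beta^0+a_1'\beta^1\mid M=1]$ is identified if and only if, for almost every $x$, there are vectors $\lambda$ and $\mu$ with
\[
\lambda'(F-I)=a_1',\qquad \mu'(I-B)=a_0',
\]
where $\lambda_c=0$ if $c$ has no leavers, $\mu_c=0$ if $c$ has no arrivals, and $\lambda_c+\mu_c=0$ if $c$ has no stayers.
\end{description}
With stayers at every treatment, the condition for $MATE_{j0}$ is that of Proposition 1 with $B$ in place of $P$. With no stayers, the time average in Hull's Proposition 4 requires $\lambda'(F-I)=\lambda'(B-I)=-\nu'/2$. This can fail even when every move occurs. If $J=3$, $p_{c,c+1}=2/9$ and $p_{c,c-1}=1/9$, then $\lambda'F=\lambda'B$ forces $\lambda$ to be constant, and so $\lambda'(F-I)=0$.

Under the pairwise assumption the conditions are purely combinatorial. Let $G(x)$ be the undirected graph with two vertices $k^0,k^1$ for each treatment $k$. It has an edge between $c^0$ and $d^1$ whenever $p_{cd}(x)>0$, including when $c=d$. Write $\sim$ for connection in $G(x)$.
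\begin{description}
\item[Proposition] 3: Suppose CPT$^*$ and CEH hold.

(a) With or without COI, $MATE_{j1}$ is identified if and only if $j^1\sim0^1$ for almost every $x$.

(b) With COI, $MATE_{j0}$ is identified if and only if $j^0\sim0^0$ for almost every $x$.

(c) With COI, $MATE_{j0}+MATE_{j1}$ is identified if and only if, for almost every $x$, either $j^0\sim0^0$ and $j^1\sim0^1$, or $j^0\sim0^1$ and $j^1\sim0^0$.
\end{description}
The connecting path may vary with $x$, and it need not use stayers. If $J\ge3$ and every move occurs, movers alone connect $G$. The time-1 effect is then identified without stayers and without COI, whereas Hull's result for this case assumes COI and recovers only an average over time.

\subsection{Efficiency Bounds}

From here on the target is $\theta=MATE_{j1}$, CEH is maintained, COI is not imposed, and the data are $N$ independent draws. Let the \emph{group} $W$ be $(J_0,M)$ under CPT or RPT, and $(J_0,J_1)$ under CPT$^*$. Let $\vartheta=(\tau,\beta)$, with $\gamma$ appended under RPT and set to zero otherwise. Define vectors $R$ and $a$ by
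\[
R'\vartheta=\tau_{J_0}+\gamma M+\beta_{J_1}-\beta_{J_0},\qquad a'\vartheta=\beta_j-\beta_0.
\]
By Lemma 1, whose proof also covers RPT, each model is equivalent to $E[u\mid W,X]=0$ with $u=\Delta Y-R'\vartheta(X)$. Given $X=x$, let $p_w$ be the probability of group $w$, and let $A_w$ and $\sigma_w^2$ be the means of $R$ and $u^2$ in that group. Summing over groups with $p_w>0$, define
\[
r(x)=\min\Big\{\sum_wf_w^2\sigma_w^2/p_w:\ \sum_wf_wA_w=a\Big\}.
\]
Let $f(x)$ be the minimizer and $\alpha=q(X)f_W(X)/p_W(X)$. Where $q=0$, set $\alpha$ and $q^2r$ to zero.
\begin{description}
\item[Proposition] 4: Suppose $\theta$ is identified, $\Delta Y$ and $\vartheta(X)$ are bounded, and the $\sigma_w^2$ are bounded away from zero. Every regular estimator of $\theta$ has asymptotic variance at least
\[
V=\bar q^{-2}\,E\big[q(X)(\beta_j(X)-\theta)^2+q(X)^2r(X)\big],
\]
and none exists if $V=\infty$. If $V<\infty$, the bound is attained by
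\[
\sum_i\big\{M_i\,a'\hat\vartheta(X_i)+\hat\alpha(W_i,X_i)(\Delta Y_i-R_i'\hat\vartheta(X_i))\big\}\Big/\sum_iM_i,
\]
cross-fitted over a fixed number of folds. This requires that $\hat\vartheta$ be uniformly bounded, and that $\|\hat\alpha-\alpha\|_2$ and $\|R'(\hat\vartheta-\vartheta)\|_2$ be $o_p(1)$ with product $o_p(N^{-1/2})$.
\end{description}

Under CPT$^*$ the constraint says that $f$ is a unit flow in $G(x)$. So $r(x)$ is the effective resistance between $0^1$ and $j^1$, with edge resistances $\sigma_w^2/p_w$. For the other two models, suppose all treatments are active and $P$ has one closed class. Let $v_c$ be the sum of $\sigma_w^2/p_w$ over the two groups with origin $c$. Then
\begin{equation}
r=\sum_cg_c^2v_c\quad\text{under RPT},\qquad r=\min_b\sum_c(g_c+b\pi_c)^2v_c\quad\text{under CPT}.\label{r}
\end{equation}

\subsection{Estimation with Many Treatments}

The first-step conditions of Proposition 4 are hard to meet when $J$ is large. I now give an estimator that has no first step. Let $X$ take $L$ values, and call a value of $(X,J_0,M)$ a \emph{stratum}. Let $\rho_x(k)$ be the largest total variation distance between two rows of $P(x)^k$.
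\begin{description}
\item[Assumption] BD (\emph{Balanced design}): For an integer $n$, a number $H$ and a constant $\kappa$: (i) each of the $2JL$ strata has expected sample size between $2n$ and $\kappa n$; (ii) $|\Delta Y|\le\kappa$, $|\beta_k(x)|\le\kappa$ and $\sigma_w^2(x)\ge1/\kappa$ in every stratum; (iii) $\sum_{k\ge0}\rho_x(k)\le H$ for every $x$.
\end{description}
Thus $n$ is of order $N/(JL)$, and $H$ bounds the mixing time of the movers' chain up to a constant. No individual pair probability $p_{cd}$ is bounded below.

Fix $x$ and use only individuals with $X=x$. Start at treatment $c$ and repeat the following $K=\lfloor n/2\rfloor$ times.
\begin{enumerate}
\item If the current treatment has fewer than $n$ leavers or fewer than $n$ stayers, stop.
\item Draw one of its leavers uniformly, among those \emph{not drawn before}.
\item Record her $\Delta Y$ minus the mean $\Delta Y$ of its stayers, and go to her destination.
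\end{enumerate}
Let $\hat S_c(x)$ be the expected total recorded, given the data. With $\hat w_x$ the share of sampled movers who have $X=x$, the estimator is
\[
\hat\theta=\sum_x\hat w_x\big(\hat S_0(x)-\hat S_j(x)\big).
\]
Because no mover is used twice, each step is a fresh draw from the population chain. This leaves only an exponentially small bias, which matters because biases do not average out across covariate cells.
\begin{description}
\item[Proposition] 5: Let $J$, $L$, $H$, $n$ and the distribution vary with $N$, with $\kappa$ fixed. Suppose RPT, CEH and BD hold, $n/H^4\to\infty$, and $n\ge8H\log L$. Then
\[
\sqrt{N/V}\,(\hat\theta-\theta)\Rightarrow\mathcal N(0,1),
\]
where $V$ is the efficiency bound under RPT.
\end{description}

No condition links $n$ to $J$, so almost all origin--destination pairs may be empty. The estimator does not use $H$. Each total is $O(n)$, so a number of simulated chains much larger than $n^3L$ approximates $\hat\theta$ with negligible error, whatever $J$ is. For inference one can split the sample into a fixed number of parts that each satisfy the conditions, and apply a $t$-test to the resulting estimates (Ibragimov and M\"uller, 2010).

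Since CPT implies RPT, Proposition 5 applies under Hull's stated assumption. In two leading cases it also attains the bound for that model.
\begin{itemize}
\item The two expressions in \eqref{r} are equal when $\pi_cv_c$ does not depend on $c$, because $g'\mathbf 1=0$. This covers a steady state with a common leaving rate and common variances.
\item Their ratio is $1+O(H^2/J)$ when $\max_c\pi_c=O(1/J)$. This follows from \eqref{gbounds} in the appendix, since the $v_c$ are all of the same order.
\end{itemize}

The last result shows that the requirement $n\ge8H\log L$ has the right order.
\begin{description}
\item[Proposition] 6: For each $\epsilon\in(0,1/2)$ there are $c_\epsilon>0$ and $L_\epsilon$ with the following property. Let $J\ge4$, $H\ge8$, $L\ge L_\epsilon$, $n\le c_\epsilon H\log L$ and $N=4nJL$. For every estimator $\check\theta$ there is a model satisfying CPT, CEH and BD with $\kappa=4$ in which
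\[
\Pr\big(|\check\theta-\theta|\ge L^{-\epsilon}/4\big)\ge1/3.
\]
\end{description}
Under BD, $V/N=O(H^2/(nL))$, which is $O(1/L)$ when $n\ge H^2$. Below the threshold, therefore, every estimator misses the efficient rate by a power of $L$.

\section{Conclusions}

Parallel trends between the stayers and the leavers of each treatment is enough to identify mover average treatment effects, provided the movers' chain eventually forgets which of the two treatments it started from. Fixed chains need the stronger pairwise assumption. Random chains do not, and they remain efficient when there are far too many treatments to estimate pairwise flows.

The estimation theory has limits. Proposition 5 assumes discrete covariates, bounded outcomes and strata of comparable size, and I do not know whether $n\gg H^4$ can be relaxed. If $\gamma$ is known to be zero, the estimator leaves one restriction per covariate cell unused. Outside the two cases above, I have not shown that the smaller bound in \eqref{r} is attainable when $J$ or $L$ grows.

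\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Abowd, J., F. Kramarz, and D. Margolis (1999): ``High Wage Workers and High Wage Firms,'' \emph{Econometrica}, 67, 251--333.
\item Chamberlain, G. (1992): ``Efficiency Bounds for Semiparametric Regression,'' \emph{Econometrica}, 60, 567--596.
\item Cheikhi, D. and D. Russo (2023): ``On the Statistical Benefits of Temporal Difference Learning,'' \emph{ICML}.
\item Chen, X., P. Sant'Anna, and H. Xie (2025): ``Efficient Difference-in-Differences and Event Study Estimators,'' arXiv:2506.17729.
\item Chernozhukov, V., D. Chetverikov, M. Demirer, E. Duflo, C. Hansen, W. Newey, and J. Robins (2018): ``Double/Debiased Machine Learning for Treatment and Structural Parameters,'' \emph{Econometrics Journal}, 21, C1--C68.
\item Engbom, N., C. Moser, and J. Sauermann (2022): ``Firm Pay Dynamics,'' IZA Discussion Paper 15014.
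\item Finkelstein, A., M. Gentzkow, and H. Williams (2016): ``Sources of Geographic Variation in Health Care: Evidence from Patient Migration,'' \emph{Quarterly Journal of Economics}, 131, 1681--1726.
\item Fonteneau, R., S. Murphy, L. Wehenkel, and D. Ernst (2010): ``Model-Free Monte Carlo-like Policy Evaluation,'' \emph{AISTATS}.
\item Gr\"unew\"alder, S. and K. Obermayer (2009): ``The Optimal Unbiased Value Estimator and its Relation to LSTD, TD and MC,'' arXiv:0908.3458.
\item Hoeffding, W. (1948): ``A Class of Statistics with Asymptotically Normal Distribution,'' \emph{Annals of Mathematical Statistics}, 19, 293--325.
\item Huang, X., T. Lamadon, M. Mogstad, A. Shaikh, and D. Wilhelm (2026): ``Do Firm Effects Add Up?'' arXiv:2611.35915.
\item Hull, P. (2018): ``Estimating Treatment Effects in Mover Designs,'' arXiv:1804.06721.
\item Ibragimov, R. and U. M\"uller (2010): ``$t$-Statistic Based Correlation and Heterogeneity Robust Inference,'' \emph{Journal of Business and Economic Statistics}, 28, 453--468.
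\item Jochmans, K. and M. Weidner (2019): ``Fixed-Effect Regressions on Network Data,'' \emph{Econometrica}, 87, 1543--1560.
\item Kline, P. (2024): ``Firm Wage Effects,'' RF Berlin Discussion Paper 29/24.
\item Kwon, S. and M. Pecenco (2026): ``AKM When Mobility May Be Endogenous,'' arXiv:2612.39980.
\item Lachowska, M., A. Mas, R. Saggio, and S. Woodbury (2020): ``Do Firm Effects Drift? Evidence from Washington Administrative Data,'' NBER Working Paper 26653.
\item Levin, D. and Y. Peres (2017): \emph{Markov Chains and Mixing Times}, 2nd ed., American Mathematical Society.
\item Puterman, M. (1994): \emph{Markov Decision Processes}, Wiley.
\item Sorkin, I. (2018): ``Ranking Firms Using Revealed Preference,'' \emph{Quarterly Journal of Economics}, 133, 1331--1393.
\item van der Vaart, A. (1998): \emph{Asymptotic Statistics}, Cambridge University Press.
\item Wu, Y. and P. Yang (2016): ``Minimax Rates of Entropy Estimation on Large Alphabets via Best Polynomial Approximation,'' \emph{IEEE Transactions on Information Theory}, 62, 3702--3720.
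\item Zeng, Z., S. Balakrishnan, Y. Han, and E. Kennedy (2024): ``Causal Inference with High-dimensional Discrete Covariates,'' arXiv:2405.00118.
\end{list}
\normalsize

\section*{Appendix}

\subsubsection*{Proof of Lemma 1}

Equation \eqref{S} is immediate. For a mover from $c$ to $d$,
\begin{align*}
\Delta Y&=(Y_1^{c\to c}-Y_0^c)+(Y_1^d-Y_1^c)\\
&=(Y_1^{d\to d}-Y_0^d)+(Y_0^d-Y_0^c)+(Y_1^{c\to d}-Y_1^{d\to d}).
\end{align*}
Averaging the first line over the leavers of $c$ gives \eqref{F}. Averaging the second over the arrivals at $d$ gives \eqref{B} under COI. Under CPT$^*$ the averages can be taken within each pair.

Conversely, take a solution, choosing $\tau$ of least norm so that it is measurable. Set every time-$t$ potential outcome of a stayer equal to $Y_t$. For a mover from $c$ to $d$, and all $k,l$, set
\[
Y_0^k=Y_0+\beta_k^0(X)-\beta_c^0(X),\qquad Y_1^{l\to k}=Y_1+\beta_k^1(X)-\beta_d^1(X).
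\]
These outcomes reproduce the data and satisfy CEH and COI. The mean trends of stayers, leavers and arrivals equal $\tau$ by \eqref{S}, \eqref{F} and \eqref{B} respectively. If COI is not imposed, reset $Y_1^{d\to d}=Y_0^d+\tau_d(X)$. This changes no observed outcome and no $Y_1^k$, and it gives arrivals the required trend without \eqref{B}. The same construction works pair by pair under CPT$^*$. It also works under RPT, with $\tau_c+\gamma$ in place of $\tau_c$ in \eqref{F}.

Two solutions differ by a solution of the system with $\bar y=0$, so the identification condition is sufficient. For necessity, let $(\tilde\tau,h^0,h^1)(x)$ be the orthogonal projection of $(0,a_0,a_1)$ on the solution space of that system. It is bounded and measurable. Moreover $a_0'h^0+a_1'h^1$ is its squared norm, which is positive exactly where the condition fails. Add any multiple of it to the true solution, and subtract constants to restore $\beta_0^t=0$. If the condition fails with positive probability, this moves the target to any real value. \hfill$\square$

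\subsubsection*{Proof of Proposition 1 and Corollary}

If $c$ has no leavers, \eqref{F} is empty. If it has no stayers, \eqref{F} only determines $\tau_c$. So \eqref{S} and \eqref{F} reduce to \eqref{Poisson}.

For any finite stochastic matrix, $\Pi P=P\Pi=\Pi^2=\Pi$. The inverse $Z=(I-P+\Pi)^{-1}$ exists, and $Z(I-P)=(I-P)Z=I-\Pi$ and $Z\mathbf 1=\mathbf 1$ (Puterman, 1994, Appendix A). Hence \eqref{Poisson} is solvable if and only if $\Pi\delta=0$, and its solutions are $-Z\delta+\Pi h$ for arbitrary $h$. By Lemma 1, identification holds if and only if $\nu'\Pi=0$ almost everywhere. In that case $\beta_j-\beta_0=\nu'Z\delta=g'\delta$.

For the corollary, recall that row $c$ of $\Pi$ mixes the stationary distributions of the closed classes, with weights equal to the absorption probabilities from $c$. If the two paths exist, consider the difference between the probabilities of absorption in the first path's class from $0$ and from $j$. It is a rational function of the positive $p_{cd}$. It tends to one as the transition probabilities along both paths tend to one, so it vanishes only on a null set.

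If the paths do not exist, contract each closed class to a vertex. By Menger's theorem, one vertex meets every path from $\{0,j\}$ to a closed class. Both chains reach this vertex almost surely. By the strong Markov property they have the same absorption probabilities. \hfill$\square$

\subsubsection*{Proof of Proposition 2}

After dividing by the group probabilities, the system with $\bar y=0$ has three kinds of equations:
\begin{align*}
\tau_c&=0&&\text{if $c$ has stayers},\\
\tau_c+((F-I)h^1)_c&=0&&\text{if $c$ has leavers},\\
\tau_c+((I-B)h^0)_c&=0&&\text{if $c$ has arrivals}.
\end{align*}
A linear form vanishes on all solutions if and only if it is a linear combination of the left-hand sides. Give multipliers $\lambda$ and $\mu$ to the last two kinds. Matching the coefficients of $h^1$ and $h^0$ gives the two stated equations. The coefficient $\lambda_c+\mu_c$ of $\tau_c$ can be cancelled if $c$ has stayers, and must be zero otherwise. Now apply Lemma 1. \hfill$\square$

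\subsubsection*{Proof of Proposition 3}

Without COI, the system with $\bar y=0$ is $\tau_c+h_d^1-h_c^1=0$ on every edge $c^0d^1$. With COI it also contains $\tau_d+h_d^0-h_c^0=0$. For $c=d$ both reduce to \eqref{S}.

For necessity, take a component $C$ of $G(x)$. Set $h_k^t=\mathbf 1[k^t\in C]$ and $\tau=h^1-h^0$. Both left-hand sides then equal $h_d^1-h_c^0=0$. So identification requires each component to contain as many of the relevant copies of $j$ as of $0$. These are the stated conditions.

For sufficiency, the first equation shows that $h_d^1$ is the same for all neighbors of $c^0$. This proves (a). The second shows that $h_c^0$ is the same for all neighbors of $d^1$, which proves (b) and the first case of (c). For the remaining case put $\eta_k=\tau_k-h_k^1+h_k^0$. The two equations give $\eta_c=h_c^0-h_d^1=\eta_d$ on each edge. Hence $k^0\sim l^1$ implies $h_k^0-h_l^1=\eta_k=\eta_l$. If $j^0\sim0^1$ and $0^0\sim j^1$, then $h_j^0-h_0^1=\eta_0=h_0^0-h_j^1$. That is, $h_j^0+h_j^1=h_0^0+h_0^1$. \hfill$\square$

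\subsubsection*{Proof of Proposition 4}

Let $\mathcal I(x)=\sum_wp_wA_wA_w'/\sigma_w^2$. Identification puts $a$ in the range of $\mathcal I$, and least squares gives $r=a'\mathcal I^+a$. For $C>0$ define the bounded functions
\[
s=M(\beta_j(X)-\theta)/\bar q,\qquad h=(q/\bar q)\,\mathcal I^+a\,\mathbf 1[\|\mathcal I^+a\|\le C].
\]
For small $\eta$, multiply the density of $(W,X)$ by $1+\eta s$. Multiply the conditional density of the remaining data by $1+\lambda_\eta u$, where
\[
\lambda_\eta=\frac{\eta A_W'h}{\sigma_W^2-\eta E[uR'h\mid W,X]}.
\]
Then $E[(u-\eta R'h)(1+\lambda_\eta u)\mid W,X]=0$. By Lemma 1 the new distribution arises from a model with parameter $\vartheta+\eta h$.

This submodel is smooth, with score $s+uA_W'h/\sigma_W^2$. Its information is $E[s^2]+E[h'\mathcal Ih]$, and the derivative of $\theta$ along it is $E[s^2]+E[q\,a'h]/\bar q$. Both equal
\[
V_C=E[s^2]+\bar q^{-2}E\big[q^2r\,\mathbf 1[\|\mathcal I^+a\|\le C]\big].
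\]
By the convolution theorem (van der Vaart, 1998, Chapters 8 and 25), the limit law of a regular estimator is $\mathcal N(0,V_C)$ convolved with some distribution. As $C\to\infty$, $V_C$ increases to $V$. This gives the bound, and no such limit law can exist if $V=\infty$.

For attainment, note that $E[\alpha R\mid X]=qa$ and $E[\alpha^2u^2]=E[q^2r]$. Put $\hat h=\hat\vartheta-\vartheta$. The summand of the estimator differs from $M\beta_j+\alpha u$ by
\[
Ma'\hat h-\alpha R'\hat h+(\hat\alpha-\alpha)(u-R'\hat h).
\]
Given the training folds, this has mean $-E[(\hat\alpha-\alpha)R'\hat h]=o_p(N^{-1/2})$. Its $L^2$ norm is $o_p(1)$, for three reasons. The last term is at most a constant times $|\hat\alpha-\alpha|$. The middle term vanishes by dominated convergence, since $\alpha\in L^2$. The first is bounded, and $E|Ma'\hat h|=E\big|E[\alpha R'\hat h\mid X]\big|\le\|\alpha R'\hat h\|_2$. By Chebyshev's inequality within each fold, the estimator has influence function $s+\alpha u/\bar q$, whose variance is $V$.

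To obtain \eqref{r}, note that the constraint on $\tau$ gives opposite weights to the leavers and stayers of each origin. The vector $f$ of leaver weights must solve $f'(P-I)=-\nu'$, so $f=g+b\pi$. Under RPT the constraint on $\gamma$ adds $f'\mathbf 1=0$, which forces $b=0$. \hfill$\square$

\subsubsection*{Proof of Proposition 5}

Below, $C$ and $c_0$ are positive constants that depend only on $\kappa$, and $N$ is large. By BD(ii), $|u|\le C$.

\medskip\noindent\emph{Step 1: The population chain.} Fix $x$. The sequence $\rho(k)$ is nonincreasing and submultiplicative, with $\rho(0)=1$ (Levin and Peres, 2017, Chapter 4). If $z'\mathbf 1=0$ then $\|z'P^k\|_1\le\rho(k)\|z\|_1$. Since $\rho(k)\le H/(k+1)$, we have $\rho(\lceil2H\rceil-1)\le1/2$, and so
\begin{equation}
\rho(k)\le2^{1-k/(2H)}.\label{decay}
\end{equation}
In particular $g'=\sum_{k\ge0}\nu'P^k$. I claim that
\begin{equation}
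\|g\|_1\le2H,\qquad |g_0|+|g_j|\ge1.\label{gbounds}
\end{equation}
The first bound is immediate. For the second, let $\phi_c$ be the probability that the chain from $c$ hits $j$ before $0$, minus the probability that it hits $0$ before $j$. Then $(P-I)\phi$ vanishes off $\{0,j\}$ and has entries at most 2 in absolute value. Since $g'(P-I)\phi=\phi_j-\phi_0=2$, the bound follows.

\medskip\noindent\emph{Step 2: Independent layers.} Condition on the strata of all individuals. In this step and the next, suppose every stratum at $x$ has at least $n$ members. From each stratum independently, select a uniformly random ordered list of $n$ distinct members. \emph{Layer} $k$ consists of the $k$th member of every list. Given the selection, the $n$ layers are independent and identically distributed.

Let row $c$ of $\hat P_k$ indicate the destination of the leaver of $c$ in layer $k$. Let entry $c$ of $\hat\delta_k$ be her $\Delta Y$ minus that of the stayer at $c$ in the same layer. Let $\varepsilon_k$ hold the corresponding differences in $u$, and put $D_k=\hat P_k-P$. Then $D_k$ and $\varepsilon_k$ have mean zero, $D_k\mathbf 1=0$, and
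\[
\hat\delta_k=\gamma\mathbf 1+(\hat P_k-I)\beta+\varepsilon_k.
\]

Consider a chain that uses layer $k$ at step $k$. Given its past, the leaver it meets is uniform among the unused leavers of its current treatment. The stayer it meets is uniform among that treatment's stayers. Writing $E^*$ for the average over selections, we therefore have
\[
\hat S_0-\hat S_j=E^*\sum_{k=1}^K\nu'\hat P_1\cdots\hat P_{k-1}\hat\delta_k.
\]
The terms in $\gamma$ vanish and the terms in $\beta$ telescope. So $\hat S_0-\hat S_j=\beta_j+E^*\Psi$, where
\[
\Psi=\nu'\hat P_1\cdots\hat P_K\beta+\sum_{k=1}^K\nu'\hat P_1\cdots\hat P_{k-1}\varepsilon_k,\qquad|\Psi|\le Cn.
\]

Substituting $\hat P_k=P+D_k$ gives $\Psi=\sum_{A\subseteq\{1,\dots,K\}}\Psi_A$, with $\Psi_\emptyset=\nu'P^K\beta$. For $A=\{k_1<\dots<k_m\}$, with $k_0=0$ and $l_i=k_i-k_{i-1}-1$,
\[
\Psi_A=\nu'P^{l_1}D_{k_1}P^{l_2}\cdots D_{k_{m-1}}P^{l_m}\big(\varepsilon_{k_m}+D_{k_m}P^{K-k_m}\beta\big).
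\]
Each $\Psi_A$ depends only on the layers in $A$, and has mean zero in each of them given the rest. Hence the $\Psi_A$ are orthogonal. Each factor $D_k$ at most doubles the $\ell^1$ norm of a row vector and returns one whose entries sum to zero. By Step 1, $|\Psi_A|\le C2^m\prod_i\rho(l_i)$. Summing this over $A$, and separately applying Cauchy--Schwarz and orthogonality, gives
\begin{equation}
\sum_{|A|=m}\|\Psi_A\|_2\le C\min\Big\{(2H)^m,\ n\binom Km^{1/2}\Big\}.\label{two}
\end{equation}
Neither bound involves $J$.

\medskip\noindent\emph{Step 3: The remainder.} The distribution of the selection is unchanged by permuting the $n$ layers. Averaging $\Psi_A$ over these permutations gives a mean of $\binom nm$ orthogonal terms, one for each set of $m$ layers. Each has norm at most $\|\Psi_A\|_2$. By Jensen's inequality,
\[
\|E^*\Psi_A\|_2\le\binom nm^{-1/2}\|\Psi_A\|_2.
\]

For $2\le m\le4\log_2n$, use the first bound in \eqref{two}. Successive terms of $(2H)^m\binom nm^{-1/2}$ have ratio $2H\sqrt{(m+1)/(n-m)}\le1/2$. So these orders contribute at most $CH^2/n$ in total. For $m>4\log_2n$, use the second bound together with $\binom Km/\binom nm\le2^{-m}$. These orders contribute at most $C/n$.

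The terms with $m=1$ sum to
\[
\sum_{k=1}^K\nu'P^{k-1}\big(\bar\varepsilon+\bar DP^{K-k}\beta\big),\qquad\bar\varepsilon=E^*\varepsilon_1,\quad\bar D=E^*D_1.
\]
Here $\bar\varepsilon_c$ is the sample mean of $u$ among the leavers of $c$ minus that among its stayers. By \eqref{decay}, this sum differs from $g'\bar\varepsilon$ by at most
\[
C\sum_{k\ge K}\rho(k)+C\sum_{k=1}^K\rho(k-1)\rho(K-k)\le Cn2^{-K/(2H)}\le C/n.
\]
Collecting terms,
\begin{equation}
\hat S_0(x)-\hat S_j(x)=\beta_j(x)+g(x)'\bar\varepsilon(x)+b_x+\xi_x,\label{expansion}
\end{equation}
where $b_x=\Psi_\emptyset$ satisfies $|b_x|\le C2^{-n/(4H)}$, $E\xi_x=0$ and $\|\xi_x\|_2\le CH^2/n$. Given the strata, the $\xi_x$ are independent across $x$.

\medskip\noindent\emph{Step 4: Small strata.} Pad each stratum that has fewer than $n$ members with independent draws until it has $n$. Let $\tilde\theta$ be the estimator computed from the padded sample, with the original weights $\hat w_x$. The padded and original chains coincide until they reach a treatment with a padded stratum.

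By Step 2, given the strata and averaging over the data, the padded chain is Markov with matrix $P(x)$. By Chernoff's bound each stratum is padded with probability at most $e^{-n/4}$. So a chain meets a padded stratum with probability at most $2Ke^{-n/4}$. Totals are at most $Cn$, and hence $E|\hat\theta-\tilde\theta|\le CLn^2e^{-n/4}$. This is $o((nL)^{-1/2})$ because $L\le e^{n/8}$.

\medskip\noindent\emph{Step 5: The limit.} Write $V=V_1+V_2$, where $V_2=E[q^2r]/\bar q^2$. Let $w_x=\Pr(X=x\mid M=1)$. Let $n^M_{xc},n^S_{xc}$ be the expected numbers of leavers and stayers of $c$ at $x$, and $\sigma^M_{xc},\sigma^S_{xc}$ their residual standard deviations. By \eqref{r} and \eqref{gbounds},
\begin{equation}
\frac{V_2}N=\sum_xw_x^2\sum_cg_c(x)^2\Big(\frac{(\sigma^M_{xc})^2}{n^M_{xc}}+\frac{(\sigma^S_{xc})^2}{n^S_{xc}}\Big)\ge\frac{c_0}{nL}.\label{V2}
\end{equation}
Also $\sum_x\hat w_x^2=O_p(1/L)$, by BD(i) and Markov's inequality.

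Apply \eqref{expansion} to the padded sample. The term $\sum_x\hat w_x\xi_x$ is $O_p(H^2/(n\sqrt L))$, which is $o_p((nL)^{-1/2})$. Since $L\le e^{n/(8H)}$, we also have $\sqrt{nL}\max_x|b_x|\le C\sqrt n\,e^{-n/(10H)}\to0$. Therefore
\[
\hat\theta-\theta=\Big(\sum_x\hat w_x\beta_j(x)-\theta\Big)+\sum_x\hat w_xg(x)'\bar\varepsilon(x)+o_p\big(\sqrt{V/N}\big).
\]

Given the strata, the second term is a sum of independent centered variables. Its variance is the sum in \eqref{V2}, with $\hat w_x$ and the padded counts in place of their population values. After factoring out the total number of movers, the ratio of the two variances is a fixed convex combination of terms of the form
\[
\Big(\frac{\text{movers at }x}{\text{expected movers at }x}\Big)^2\,\frac{\text{expected stratum size}}{\text{padded stratum size}}.
\]
These tend to one in $L^1$, uniformly, because the counts are binomial with means at least $2n$ and the last fraction is at most $\kappa$. So the ratio tends to one in probability. The summands are uniformly $O_p(H/(n\sqrt L))$, which is negligible relative to $\sqrt{V_2/N}$. By Lindeberg's theorem, the second term divided by $\sqrt{V_2/N}$ is conditionally asymptotically standard normal.

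The first term is a function of the strata. It equals $N^{-1}\sum_iM_i(\beta_j(X_i)-\theta)/\bar q+o_p(N^{-1/2})$, with bounded summands of variance $V_1$. Moreover $V\ge c_0$, by \eqref{V2} and $N\ge nL$. Conditioning on the strata, the characteristic function of $\sqrt{N/V}(\hat\theta-\theta)$ at $z$ is thus
\[
e^{-z^2V_1/(2V)}e^{-z^2V_2/(2V)}+o(1)=e^{-z^2/2}+o(1).\tag*{$\square$}
\]

\subsubsection*{Proof of Proposition 6}

Make the $2JL$ strata equally likely, so that each has expected size $2n$. Choose two disjoint pairs of treatments, one containing $0$ and the other $j$. Let $s_c=-1$ on the first pair, $s_c=1$ on the second, and $s_c=0$ elsewhere. Put $\zeta=2/H$, and give each cell a parameter $z_x\in[\zeta,2\zeta]$.

A leaver of one of the four treatments goes to its partner with probability $1-z_x$, and to each member of the other pair with probability $z_x/2$. Leavers of other treatments go uniformly to the four. Let $Y_0=0$ and $\Delta Y=-\zeta s_{J_0}M+e$, where $e=\pm1/2$ is an independent fair coin.

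Then $Ps=(1-2z_x)s$ and $\delta=-\zeta s$. So \eqref{Poisson} holds with $\beta=(\zeta/z_x)(s+\mathbf 1)/2$. By Lemma 1 the data arise from a model satisfying CPT and CEH, with
\[
\theta=L^{-1}\sum_x\zeta/z_x.
\]
On the four treatments,
\[
P^k=\tfrac14\mathbf 1\mathbf 1'+\tfrac14(1-2z_x)^kss'+(z_x-1)^kQ,
\]
where $Q$ projects on within-pair contrasts. Since $z_x\le1/2$, each row is within $(1-z_x)^k$ of uniform in total variation. The other rows are uniform on the four for $k\ge1$. Hence $\sum_k\rho_x(k)\le2/\zeta=H$, and BD holds with $\kappa=4$.

Condition on the strata, and let $N_x$ count the leavers of the four treatments at $x$. The data depend on $z_x$ only through the number of them who change pair, which is binomial with parameters $(N_x,z_x)$. Each derivative in $z$ of the binomial probability vector equals the number of trials times a difference of two probability vectors, each with one trial fewer. So its $m$th derivative has $\ell^1$ norm at most $2^m(N_x)_m$, where $(N_x)_m$ is the falling factorial. Also $E(N_x)_m\le(8n)^m$.

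Let $m=\lfloor\epsilon\log L/\log8\rfloor$, so that $m\ge(\epsilon/3)\log L$ for large $L$. Draw the $z_x$ independently from one of two priors. Each puts mass $2^{1-m}\binom mi$ on the points $\zeta(1+i/m)$, $0\le i\le m$, the first for even $i$ and the second for odd $i$. The difference of the two priors is $2^{1-m}$ times an $m$th finite difference with step $\zeta/m$. The total variation distance between the two distributions of the whole sample is therefore at most
\[
L\,(\zeta/m)^m(8n)^m=L\Big(\frac{16n}{Hm}\Big)^m.
\]
With $c_\epsilon=\epsilon e^{-6/\epsilon}/48$, this is at most $Le^{-6m/\epsilon}\le1/L$.

The prior means of $\theta$ differ by
\[
2^{1-m}\sum_{i=0}^m(-1)^i\binom mi\frac m{m+i}=2^{1-m}\binom{2m}m^{-1}\ge8^{-m}\ge L^{-\epsilon}.
\]
Under either prior $\theta$ has variance at most $1/(16L)$. So it lies within $L^{-\epsilon}/4$ of its mean, except with probability at most $L^{2\epsilon-1}$. Suppose an estimator erred by less than $L^{-\epsilon}/4$ with probability above $2/3$ in every one of these models. Comparing it with the midpoint of the two means would give a test whose two error probabilities sum to at most $2/3+2L^{2\epsilon-1}$. That sum must be at least $1-1/L$, a contradiction for large $L$. \hfill$\square$

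\subsection*{Extension to Many Time Periods}

Now let there be any finite number of periods, and suppose potential outcomes depend only on current treatment. Movers are those whose treatment ever changes, and CEH is imposed on each of their treatment paths. Hull's Assumption CPT$'$ then applies CPT to every pair of periods. For $s\ne t$ define
\begin{align*}
P^{st}_{cd}&=\Pr(J_t=d\mid J_s=c\ne J_t,X),\\
\delta_c^{st}&=E[Y_t-Y_s\mid J_s=c\ne J_t,X]-E[Y_t-Y_s\mid J_s=c=J_t,X].
\end{align*}
Set $P^{st}_{cc}=1$ and $\delta^{st}_c=0$ if no one leaves $c$ between $s$ and $t$.
\begin{description}
\item[Proposition] 1$'$: Suppose these assumptions hold and $\Pr(J_s=J_t=c\mid X)>0$ for all $c,s,t$. Then $MATE_{jt}$ is identified if and only if, for almost every $x$, every vector $h$ satisfying $P^{st}h=h$ for all $s\ne t$ has $h_j=h_0$.
\end{description}

\noindent\emph{Proof.} Among those with $J_s=J_t=c$, the trend $Y_t^c-Y_s^c$ is observed. Among those with $J_s=c\ne J_t$, CEH makes its mean equal to the mean of $Y_t-Y_s$ minus $((P^{st}-I)\beta^t)_c$. Arrivals are covered by exchanging $s$ and $t$. Given CEH, Assumption CPT$'$ is therefore equivalent to $(P^{st}-I)\beta^t=\delta^{st}$ for all ordered pairs $s\ne t$.

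Any solution is generated by giving movers the outcomes $Y_t^k=Y_t+\beta_k^t(X)-\beta_{J_t}^t(X)$ and everyone else $Y_t^k=Y_t$. The equations for different $t$ share no unknowns, so the projection argument of Lemma 1 gives the result. \hfill$\square$

\end{document}
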